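\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,natbib,enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\title{Robust cheap talk and\\ the receiver's gain from communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which outcomes of cheap talk with transparent motives survive on an open set of small, private, state-correlated shocks to the sender's preferences. In generic games with finitely many actions and any compact metric state space, an outcome survives if and only if its sender payoff is the babbling payoff or is attained in some equilibrium that strictly benefits the receiver. The same criterion gives the robust payoffs in the sense of Steg, Garashli, Greinecker, and Kuzmics on sufficiently fine generic finite state spaces.
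\end{abstract}

\section{Introduction}

An informed sender advises a receiver, and the sender wants the same thing whatever the state. Cheap talk in the sense of \citet{CS} can nevertheless be influential, as \citet{CH} discovered. \citet{LR} described all equilibria of such games with \emph{transparent motives} and showed that the best one gives the sender the quasiconcave envelope of a value function. These equilibria make every type of the sender indifferent among all messages. Since no actual sender is exactly transparent, one would like to know which of them describe anything beyond the knife-edge case.

The existing answers are partial. \citet{DK} show that, in the model of \citet{CH}, small private preference shocks that are independent of the state destroy all influential communication. \citet*{SGGK}, henceforth SGGK, ask instead whether an equilibrium survives on some open set of slightly state-dependent utility functions. They answer this for two states, deduce that the sender's optimum survives, and leave larger state spaces open. \citet{Barton} allows finitely many states and private shocks, and asks for survival under \emph{every} shock distribution supported in some open set. Generically, this selects the equilibria whose graph of states and messages is a tree. \citet*{AGS} show that, with two states, the sender's optimum need not survive slight private information of the receiver.

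We characterize all robust outcomes for any compact metric state space. As in \citet{Harsanyi}, the sender has a small, privately known taste for each action. Tastes may be correlated with the state, so they include the perturbations of both \citet{DK} and SGGK. Following the idea of SGGK, we call an outcome robust if it can be approximated on an open set of joint distributions of states and tastes. For generic games with finitely many actions, Theorem~\ref{thm:main} says:
\begin{quote}
An equilibrium outcome is robust if and only if the sender gets the babbling payoff, or a payoff at which some equilibrium strictly benefits the receiver.
\end{quote}
Thus, robustness depends on an outcome only through the sender's payoff. Every equilibrium that no other equilibrium Pareto dominates is robust, and every expected-utility objective attains its maximum over equilibria at a robust one. The quasiconcave envelope is the case in which this objective is the sender's. The tastes that sustain a robust outcome also protect it against slight private information of the receiver.

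The criterion carries over to the notion of SGGK, with a fixed finite state space and no private tastes. It gives exactly their robust payoffs in all sufficiently fine generic discretizations of a generic atomless game (Theorem~\ref{thm:finite}). Some such restriction is needed: the criterion fails in a three-state example, and deciding their notion is NP-hard in general. Finally, when the receiver's best replies are unique, as in \citet{CH}, every outcome is robust, and every payoff is approximately the only one besides babbling in some open set of nearby games (Theorem~\ref{thm:unique}).\bigskip

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:examples} gives three examples. Section~\ref{sec:main} states the main result and outlines its proof. Section~\ref{sec:graph} turns it into a graphical test and applies it to finite games. Section~\ref{sec:discussion} discusses the limits of the result and infinite action spaces. Auxiliary results are in Appendix~\ref{app:aux}, and the remaining proofs are in Appendix~\ref{app:proofs}.

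\section{The model}\label{sec:model}

A \emph{transparent game} is a tuple $\Gamma=\langle\Theta,\mu_0,A,v,u_R\rangle$. The state space $\Theta$ is a compact metric space with at least two points, and the prior $\mu_0\in\Delta\Theta$ has full support.\footnote{We write $\Delta X$ for the Borel probability measures on $X$ and $\delta_x$ for a point mass. Spaces of measures carry the weak topology, and $\one_B$ is the indicator of $B$.} The action set $A$ is finite, except in Theorem~\ref{thm:unique}. The sender's utility is $v\in\R^A$, and the receiver's utility $u_R\colon A\times\Theta\to\R$ is continuous. For a finite measure $\pi$ on $\Theta$, let
\[
A(\pi)=\argmax_{a\in A}\int u_R(a,\theta)\,d\pi(\theta).
\]

A \emph{taste} is a vector $w\in W=[-1,1]^A$, and a \emph{population} is a distribution $\nu\in\Delta(\Theta\times W)$. In the game $\Gamma(\nu,\eps)$, the sender privately learns a type $(\theta,w)$ drawn from $\nu$, has utility $v+\eps w$, and sends a costless message. This is the form of perturbation used by \citet{Barton}, without message dependence. We identify each message with the \emph{reply} $r\in\Delta A$ it induces. Nothing is lost, because messages with the same reply can be merged and unused messages can be treated like used ones.

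\begin{definition}\label{def:eq}
An \emph{equilibrium} of $\Gamma(\nu,\eps)$ is a distribution $Q\in\Delta(\Theta\times W\times\Delta A)$ such that
\begin{enumerate}
\item its marginal on $\Theta\times W$ is $\nu$,
\item $\supp r\subseteq A(\mu_r)$ almost surely, where $\mu_r$ is the conditional distribution of $\theta$ given $r$, and
\item $(v+\eps w)\cdot(r-r')\geq0$ for all $(\theta,w,r),(\theta',w',r')\in\supp Q$.
\end{enumerate}
Its \emph{outcome} is the induced distribution on $\Theta\times A$.
\end{definition}

By (iii), the values $v\cdot r$ of any two equilibrium replies differ by at most $2\eps$. The equilibria of $\Gamma$ are those with $\eps=0$ and state marginal $\mu_0$. In them, $v\cdot r$ is a constant $s$, which we call the \emph{payoff}. The receiver \emph{gains} in an equilibrium if their expected utility exceeds what they can get without communication. Equivalently, no single action is optimal at almost every posterior.

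\subsection{Robustness}

Independent tastes with a density rule out informative communication \citep{DK,Barton}, so one cannot ask for survival in all populations. We ask for an open set of them.

\begin{definition}\label{def:robust}
An equilibrium outcome $o$ of $\Gamma$ is \emph{robust} if, for every neighborhood $O$ of $o$, there are arbitrarily small $\eps>0$ with the following property. Some population with state marginal $\mu_0$ has a neighborhood $\cN$ in $\Delta(\Theta\times W)$ such that $\Gamma(\nu,\eps)$ has an equilibrium outcome in $O$ for every $\nu\in\cN$.
\end{definition}

Such a neighborhood contains populations with finitely many types, populations with diffuse tastes, and populations with a slightly different prior.

We also need the original notion. Let $\Theta$ be finite, and consider an equilibrium with payoff $s$ whose distribution $p$ of posteriors has finite support. It is \emph{SGGK-robust} if, given neighborhoods of $p$ and $s$, every neighborhood of $v$ in $\R^{A\times\Theta}$ contains a nonempty open set of sender utilities $u_S$ that admit an equilibrium whose posterior distribution and interim sender payoffs lie in the given neighborhoods. Lemma~1 of SGGK shows that this notion is unchanged if the posterior distribution is required to equal $p$.

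\subsection{Regular games}

A nonempty set $B\subseteq A$ is \emph{jointly optimal} if $B\subseteq A(\mu)$ for some $\mu\in\Delta\Theta$. We call $\Gamma$ \emph{regular} if the following conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item Every jointly optimal set remains jointly optimal when $u_R(a,\theta)$ is replaced by $u_R(a,\theta)+b(a)$, for all sufficiently small $b\in\R^A$.
\item For any four distinct actions, $u_R(a_1,\cdot)-u_R(a_2,\cdot)$ and $u_R(a_3,\cdot)-u_R(a_4,\cdot)$ are linearly independent.
\item $A(\mu_0)$ is a singleton $\{a_0\}$, and every equilibrium payoff at $\mu_0$ is an equilibrium payoff at all nearby priors.
\end{enumerate}
The \emph{babbling} outcome is then $\mu_0\otimes\delta_{a_0}$, with payoff $v(a_0)$.

\begin{lemma}\label{lem:generic}
Conditions (R1) and (R2) hold for an open and dense set of functions $u_R$ in the supremum norm. For each such $u_R$ and every $v$, condition (R3) holds on an open and dense set of priors.
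\end{lemma}

Finitely many messages generate all outcomes with a given payoff $s$. Let $E_s$ consist of the jointly optimal singletons $\{a\}$ with $v(a)=s$ and the jointly optimal pairs $e=\{h_e,l_e\}$ with $v(h_e)>s>v(l_e)$. Write $r_e(z)$ for the reply supported in $e$ with $v\cdot r_e(z)=z$. A \emph{plan} for $s$ is a family $(\pi_e)_{e\in E_s}$ of nonnegative measures with
\[
\sum_e\pi_e=\mu_0\qquad\text{and}\qquad e\subseteq A(\pi_e)\ \text{ for all }e.
\]
Its outcome is $\sum_e\pi_e\otimes r_e(s)$. It is \emph{interior} if, for some $\kappa>0$, we have $A(\pi_e)=e$ and $\pi_e\geq\kappa\mu_0$ for all $e\in E_s$.

\begin{lemma}\label{lem:plans}
For any prior, the equilibrium outcomes with payoff $s$ are the outcomes of the plans for $s$. In a regular game, every plan is a limit of interior plans.
\end{lemma}

\section{Basic examples}\label{sec:examples}

In all three examples, $v(a)=a$, the game is regular, and $a_0=0$.

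Example~1 is due to \citet{LR} and is also the first example of SGGK. There are two equally likely states and three actions $0,1,2$. Action $0$ pays the receiver $3$. Action $i\in\{1,2\}$ pays $4$ in state $\theta_i$ and nothing otherwise. The equilibrium payoffs form the interval $[0,1]$.

At a payoff in $(0,1)$, the receiver mixes action $0$ with action $1$ after one message and with action $2$ after the other. Let $x_1$ and $x_2$ be the weights on the latter actions. A sender with utility $u$ compares
\begin{equation}\label{eq:ratio}
x_1\bigl(u(1)-u(0)\bigr)\qquad\text{with}\qquad x_2\bigl(u(2)-u(0)\bigr).
\end{equation}
Whatever the population, its behavior depends only on $x_1/x_2$. This one number must make the receiver indifferent after both messages, which is typically impossible. The cause is that action $0$ is part of every reply, and this is also why the receiver does not gain. At payoff $1$, one reply is pure and only one indifference is needed. All outcomes with this payoff are robust. This includes the one with posteriors $\frac18$ and $\frac34$ on $\theta_2$, although that equilibrium is not SGGK-robust.

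Examples~2 and~3 have three states and four actions $0,1,2,3$. Action $i\geq1$ pays the receiver $1$ in state $\theta_i$ and nothing otherwise, and action $0$ pays a constant $k$. In Example~2, $k=\frac34$ and the prior is $(0.04,0.48,0.48)$. In Example~3, $k=\frac25$ and the prior is uniform. In both, the equilibrium payoffs form the interval $[0,2]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(4,0)--(2,3.46)--cycle;
\draw (1.5,2.6)--(2.5,2.6) (.5,.87)--(1,0) (3.5,.87)--(3,0);
\node at (2,1.15) {$0$};\node at (2,2.88) {$1$};
\node at (.5,.29) {$2$};\node at (3.5,.29) {$3$};
\begin{scope}[xshift=6cm]
\draw[thick] (0,0)--(4,0)--(2,3.46)--cycle;
\draw (1.6,1.38)--(2.4,1.38)--(2,.69)--cycle;
\draw (1.6,1.38)--(1,1.73) (2.4,1.38)--(3,1.73) (2,.69)--(2,0);
\node at (2,1.15) {$0$};\node at (2,2.2) {$1$};
\node at (1.1,.6) {$2$};\node at (2.9,.6) {$3$};
\end{scope}
\end{tikzpicture}
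\caption{The receiver's best replies on $\Delta\Theta$ in Examples~2 and~3.}\label{fig}
\end{figure}

Consider $s=\frac32$ and Figure~\ref{fig}. In Example~2, $E_s$ consists of $\{0,2\}$ and $\{0,3\}$, so the problem of Example~1 returns. In Example~3, $E_s$ contains the disjoint pairs $\{0,3\}$ and $\{1,2\}$. The sender's choice between these two replies can respond to their common level as well as to their difference, which supplies the missing variable. The robust payoffs turn out to be $\{0,1,2\}$ in Example~2 and $\{0\}\cup[1,2]$ in Example~3.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be regular. An equilibrium outcome $o$ with payoff $s$ is robust if and only if
\begin{equation}\tag{G}\label{G}
s=v(a_0),\text{ or the receiver gains in some equilibrium with payoff }s.
\end{equation}
More precisely:
\begin{enumerate}
\item Suppose \eqref{G} holds, and let $O$ be a neighborhood of $o$. There are a population $\nu^*$ with state marginal $\mu_0$, a neighborhood $\cN$ of $\nu^*$, and $\bar\eps>0$ such that $\Gamma(\nu,\eps)$ has an equilibrium with outcome in $O$ for all $\nu\in\cN$ and $\eps\in(0,\bar\eps)$. If tastes have a density under $\nu$, almost every type strictly prefers its own message in this equilibrium.
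\item Suppose \eqref{G} fails. Then $o$ has a neighborhood $O$ such that, for all small $\eps>0$, the populations $\nu$ for which $\Gamma(\nu,\eps)$ has an equilibrium outcome in $O$ form a nowhere dense set.
\end{enumerate}
\end{theorem}

We may therefore speak of \emph{robust payoffs}. In part (i), the neighborhood $\cN$ does not shrink with $\eps$.

The proof, in Appendix~\ref{app:main}, starts by showing that \eqref{G} holds exactly when $E_s$ contains a singleton or two disjoint pairs. Otherwise, every reply with a value near $s$ mixes $a_0$ with other actions. With finitely many types, the sender's indifference conditions are then homogeneous linear equations in the weights on those other actions and in the types' payoffs. If these equations have a nonzero solution for generic sender utilities, they also have one when the \emph{receiver's} utilities are substituted. Pairing that solution with the receiver's indifference conditions forces a linear relation among the probabilities of the types. Such a relation fails generically, which gives necessity.

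For sufficiency, we pass to an interior plan and make one message a hub. Most types receive a taste that ties them to their message. For each pair in $E_s$, we add one small group that is nearly indifferent between the hub and one other message. We choose the \emph{tastes} of these groups so that the receiver's mixing probabilities steer them independently. We choose their \emph{states} so that steering them moves the receiver's indifference conditions independently. The Poincar\'e--Miranda theorem then gives an equilibrium for every nearby population. Linking messages through indifferent types is the idea behind the communication graphs of \citet{Barton}. Here, when no reply is pure, two groups must link the same two messages, and the resulting cycle determines the sender's payoff.

\begin{corollary}\label{cor:extreme}
In a regular game, every equilibrium outcome is a convex combination of a robust outcome and the babbling outcome. Hence, the expectation of any continuous function on $\Theta\times A$ attains its maximum over equilibrium outcomes at a robust one. Every equilibrium that is not Pareto dominated by another equilibrium has a robust outcome.
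\end{corollary}

The same populations withstand perturbations on the receiver's side, including the private signals studied by \citet{AGS}. Suppose the receiver privately observes $\omega\in[0,1]$, which has density $L(\omega|\theta)$ given the sender's type $(\theta,w)$, and has utility $\tilde u_R(a,\theta,\omega)$. Both functions are measurable.

\begin{proposition}\label{prop:receiver}
In Theorem~\ref{thm:main}(i), one can choose $\cN$, $\bar\eps$, and $\eta>0$ so that the following also holds. If $\eps\in(0,\bar\eps)$, tastes have a density given the state under $\nu\in\cN$, $|L-1|\leq\eta\eps$, and $|\tilde u_R-u_R|\leq\eta$, then the game with the privately informed receiver has an equilibrium with outcome in $O$.
\end{proposition}

\section{A graphical characterization}\label{sec:graph}

Draw the receiver's best-reply regions and delete the region of $a_0$. Formally, consider the graph whose vertices are the actions other than $a_0$ that are optimal at some belief and whose edges are the jointly optimal pairs of such actions.

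\begin{proposition}\label{prop:graph}
In a regular game, an equilibrium payoff $s\neq v(a_0)$ is robust if and only if $\min_Cv\leq s\leq\max_Cv$ for some connected component $C$ of this graph.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:equiv} below, $s$ is robust if and only if some element of $E_s$ omits $a_0$. This says that a vertex has value $s$ or that an edge joins values on opposite sides of $s$. A component has such a vertex or edge exactly when $s$ lies in its range.
\end{proof}

The graph has three isolated vertices in Example~2 and is a triangle in Example~3. With two states and an equilibrium payoff $s>v(a_0)$, it has one component on each side of the prior, and both reach up to $s$. So $s$ is robust if and only if some vertex has value at most $s$. This agrees with the criterion that SGGK obtain for generic two-state games.

\subsection{Finite state spaces}

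The agreement extends to many states.

\begin{theorem}\label{thm:finite}
\begin{enumerate}
\item Let $\Theta$ be finite. For almost every $u_R$, almost every $\mu_0$, and every $v$, there is a unique babbling payoff, and the receiver gains in each SGGK-robust equilibrium with a different payoff. Call games with this property \emph{generic}.
\item Let $\Gamma$ be regular with an atomless prior. Let $\Gamma_n=\langle\Theta^n,\mu^n,A,v,u_R^n\rangle$ be transparent games with $\Theta^n\subseteq\Theta$ finite, $\mu^n\to\mu_0$, and $\max_{A\times\Theta^n}|u_R^n-u_R|\to0$. For all large $n$, every robust payoff of $\Gamma$ is the payoff of an SGGK-robust equilibrium of $\Gamma_n$. If $\Gamma_n$ is also generic, its SGGK-robust equilibria have no other payoffs.
\end{enumerate}
\end{theorem}

Thus, along a generic sequence, the two sets of payoffs are exactly equal from some $n$ on.

\subsection{Proof of Corollary~\ref{cor:extreme}}

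Let $(\pi_e)$ be a plan for a payoff $s$ that is not robust, say with $s>v(a_0)$; the other case is symmetric. By Lemma~\ref{lem:equiv}, each $e\in E_s$ has the form $\{h_e,a_0\}$. Put $s'=\min_ev(h_e)$. Then $\sum_e\pi_e\otimes r_e(s')$ is an equilibrium outcome, and it is robust by Proposition~\ref{prop:graph}. Moreover,
\[
r_e(s)=\lambda r_e(s')+(1-\lambda)\delta_{a_0},\qquad\lambda=\frac{s-v(a_0)}{s'-v(a_0)},
\]
for every $e$. This proves the first claim. The second follows because babbling is robust and the set of equilibrium outcomes is compact (Lemma~\ref{lem:closed}). In particular, the sender's highest payoff is robust. An equilibrium with a nonrobust outcome gives the sender less and the receiver no gain, so it is Pareto dominated.\qed

\section{Discussion}\label{sec:discussion}

Private tastes allow a state to be divided among types with different preferences. With a fixed finite state space this is impossible, and Theorem~\ref{thm:finite} shows that it does not matter when states are small. With large states it can matter.

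In Example~2, the payoff $1$ is robust, but no equilibrium attaining it is SGGK-robust. In any such equilibrium, the messages after which action $1$ or $3$ is optimal carry at most $(0.04+0.48)/3$ of the mass of $\theta_2$. More than $0.3$ of that mass therefore goes to messages after which the receiver mixes $0$ and $2$. These need more than $0.1$ from other states, so $\theta_3$ sends one of them. Symmetrically, $\theta_2$ sends a message after which the receiver mixes $0$ and $3$. In a nearby game with the same posteriors, all messages of one kind have the same reply, since all states rank the pure actions alike. As in \eqref{eq:ratio}, the ratio $(u_S(2,\theta)-u_S(0,\theta))/(u_S(3,\theta)-u_S(0,\theta))$ must then agree at $\theta_2$ and $\theta_3$. This holds on no open set.

Indivisibility also makes it unlikely that a simple test for SGGK-robustness covers all finite games.

\begin{proposition}\label{prop:hard}
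It is NP-hard to decide whether a given payoff of a finite transparent game is attained in an SGGK-robust equilibrium, even with three actions.
\end{proposition}

The obstruction in Theorem~\ref{thm:main} comes from the receiver's mixing. It disappears if best replies are unique, as when the receiver chooses the posterior mean. To state this, let $A$ be a compact metric space, let $v$ and $u_R$ be continuous, and let $W$ be the closed unit ball of $C(A)$. Definitions~\ref{def:eq} and~\ref{def:robust} apply with integrals in place of inner products. No regularity is needed.

\begin{theorem}\label{thm:unique}
Suppose $A(\mu)$ is a singleton for every belief $\mu$, with $A(\mu_0)=\{a_0\}$. Then every equilibrium outcome is robust. Moreover, if its payoff is $s$ and $\delta>0$, the neighborhood $\cN$ in Definition~\ref{def:robust} can be chosen so that, for $\nu\in\cN$, the expectation of $v$ in every equilibrium of $\Gamma(\nu,\eps)$ is within $\delta$ of $s$ or of $v(a_0)$.
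\end{theorem}

So the impossibility result of \citet{DK} depends on the independence of tastes and states. Once that is dropped, any payoff between babbling and the quasiconcave envelope is approximately the sender's \emph{best} payoff in an open set of nearby games. We do not know whether each robust payoff can be singled out in this way with finitely many actions. Like the results of SGGK, ours choose the perturbation to suit the outcome. They identify the predictions that cannot be dismissed as knife-edge cases, but they do not say which tastes a given sender has.

\appendix

\section{Auxiliary results}\label{app:aux}

\subsection{Limits of equilibria}

\begin{lemma}\label{lem:closed}
Let $Q_n$ be an equilibrium of $\Gamma(\nu_n,\eps_n)$, where $(\nu_n,\eps_n)\to(\nu,\eps)$. Then a subsequence converges to an equilibrium of $\Gamma(\nu,\eps)$, and the outcomes converge along it. This also holds in the setting of Theorem~\ref{thm:unique}.
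\end{lemma}

\begin{proof}
The sequence $(Q_n)$ is tight, since $(\nu_n)$ is tight and $\Delta A$ is compact. Let $Q$ be the limit of a subsequence. Marginals and outcomes are continuous in $Q$. Condition (ii) of Definition~\ref{def:eq} says that $\int\phi(r)(u_R(r,\theta)-u_R(a,\theta))\,dQ\geq0$ for all $a\in A$ and all continuous $\phi\geq0$, so it passes to the limit. So does (iii), because every point of $\supp Q$ is a limit of points of the supports of the $Q_n$.
\end{proof}

\subsection{Regularity and plans}

Let $K\subseteq\R^A$ be the compact convex set of vectors $(\int u_R(a,\theta)\,d\mu)_{a\in A}$ with $\mu\in\Delta\Theta$. For nonempty $B\subseteq A$, let $C_B=\{z\in\R^A:B\subseteq\argmax z\}$ and $D_B=C_B-K$. The set $D_B$ is closed and convex, and $B$ is jointly optimal for $u_R+b$ if and only if $b\in D_B$. Thus, (R1) says that $0$ lies on the boundary of no $D_B$.

\begin{lemma}\label{lem:ties}
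Suppose (R1) holds and $B$ is jointly optimal.
\begin{enumerate}
\item Some belief $\gamma$ with $A(\gamma)=B$ has a density with respect to $\mu_0$ that is bounded and bounded away from zero.
\item For each $a\in B$, the functions $u_R(a',\cdot)-u_R(a,\cdot)$ with $a'\in B\setminus\{a\}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu_0$ has full support, beliefs with such densities generate a dense convex subset $K'$ of $K$. The set $C'_B=\{z:\argmax z=B\}$ is a dense convex subset of $C_B$. So $C'_B-K'$ is convex with closure $D_B$, and it contains the interior of $D_B$. In particular, it contains $0$, which is (i). A linear dependence in (ii) would give a nonzero linear functional that vanishes on $K$ and on $C_B$. This is impossible because $D_B$ has an interior point.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:plans}]
A plan defines an equilibrium with replies $r_e(s)$. Conversely, let $Q$ be an equilibrium with payoff $s$. The vertices of the polytope $\{r\in\Delta A:v\cdot r=s\}$ are the replies $r_e(s)$, where $e$ is a singleton of value $s$ or a pair with values on opposite sides of $s$. Using a triangulation, write each $r$ in the polytope as a convex combination $\sum_e\lambda_e(r)r_e(s)$ with Borel weights. If $\lambda_e(r)>0$, then $e\subseteq\supp r$. Hence, $\pi_e=\int\lambda_e(r)\mu_r\,dQ$ satisfies $e\subseteq A(\pi_e)$ and vanishes unless $e\in E_s$. These measures form a plan with the same outcome as $Q$.

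Now let $\Gamma$ be regular and $\pi$ a plan for $s$. For each $e\in E_s$, take a belief $\gamma_e$ as in Lemma~\ref{lem:ties}(i). For small $\eta>0$, the measure $\mu_0-\eta\sum_e\gamma_e$ is a positive multiple of a prior near $\mu_0$. By (R3) and the first part, it equals $\sum_e\pi'_e$ for nonnegative measures with $e\subseteq A(\pi'_e)$. Then $(\pi'_e+\eta\gamma_e)_e$ is an interior plan, and so is each of its proper mixtures with $\pi$.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:generic}]
Adding $b$ to $u_R$ translates each $D_B$ by $-b$, and the boundaries of these finitely many closed sets are nowhere dense. So (R1) holds densely. It is an open condition because the convex sets $D_B$ depend continuously on $u_R$ in the Hausdorff distance. Condition (R2) is open, and it is dense because $\Theta$ has two points.

Given (R1), the priors at which two given actions are both optimal form a closed set, which has empty interior by Lemma~\ref{lem:ties}(ii). By Lemma~\ref{lem:plans}, the priors at which $s$ is an equilibrium payoff form the convex hull of the compact convex sets $\{\mu:e\subseteq A(\mu)\}$, $e\in E_s$. There are finitely many such hulls, and each is closed. Removing the priors with ties and the boundaries of these hulls leaves an open dense set on which (R3) holds.
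\end{proof}

\subsection{Communication without gain}

The next lemma drives necessity. Dividing equilibria into finitely many support patterns is familiar from proofs of generic finiteness, such as that of \citet{Park}.

\begin{lemma}\label{lem:nogain}
Fix $a_0\in A$, a family $\cB$ of subsets of $A'=A\setminus\{a_0\}$, and $y_1,\dots,y_n\in\R^{A'}$. Assume \emph{general position}: for each $B\in\cB$, any $|B|$ or fewer of the $n$ restrictions $y_j|_B$ are linearly independent. Then there are a closed null set $Z\subseteq(\R^A)^n$ and a finite union $H$ of linear hyperplanes in $\R^n$ with the following property.

Let $(u_1,\dots,u_n)\notin Z$, and let $\lambda\notin H$ be a strictly positive probability vector. Let $\sigma_1,\dots,\sigma_n\in\Delta\Delta A$ and $\sigma=\sum_j\lambda_j\sigma_j$. Suppose that
\begin{enumerate}
\item for $\sigma$-almost every $r$, the set $B(r)=A'\cap\supp r$ belongs to $\cB$, and the vector $\sum_j\lambda_j\frac{d\sigma_j}{d\sigma}(r)\,y_j$ vanishes on $B(r)$, and
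\item for each $j$, the number $u_j\cdot r$ is $\sigma_j$-almost surely constant.
\end{enumerate}
Then $r=\delta_{a_0}$ for $\sigma$-almost every $r$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a set of pairs $(S,B)$, with $S\subseteq\{1,\dots,n\}$, $B\in\cB$, and $|S|>|B|$, whose sets $S$ cover $\{1,\dots,n\}$. There are finitely many patterns. Given a pattern and $z\in(\R^{A'})^n$, consider the homogeneous linear system
\begin{equation}\label{eq:system}
z_j|_B\cdot x_{S,B}=U_j\qquad\text{for all $(S,B)$ in the pattern and all $j\in S$}
\end{equation}
in the unknowns $U\in\R^n$ and $x_{S,B}\in\R^B$. Call the pattern \emph{deficient} if \eqref{eq:system} has a nonzero solution for every $z$. For any other pattern, a nonzero solution exists only for $z$ in a proper algebraic set. Let $Z$ consist of those $u$ for which $z_j(a)=u_j(a)-u_j(a_0)$ lies in one of these algebraic sets.

For each deficient pattern, fix a nonzero solution $(U,x)$ of \eqref{eq:system} at $z=y$. Then $U\neq0$. Indeed, by general position the vectors $y_j|_B$ with $j\in S$ span $\R^B$, so $U=0$ would imply $x=0$. Let $H$ be the union of the hyperplanes $\{\lambda:\lambda\cdot U=0\}$.

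Now suppose (i) and (ii) hold but the conclusion fails. Put $S(r)=\{j:\frac{d\sigma_j}{d\sigma}(r)>0\}$, and divide the replies into cells according to $(S(r),B(r))$. Keep the cells of positive $\sigma$-measure, and let $\sigma_j(S,B)$ be the $\sigma_j$-measure of a cell. It is positive exactly when $j\in S$. Integrating (i) over a cell gives
\begin{equation}\label{eq:balance}
\sum_{j\in S}\lambda_j\sigma_j(S,B)\,y_j|_B=0.
\end{equation}
General position implies $|S|>|B|$, so the cells form a pattern.

From each cell, pick a reply $r$ at which $u_j\cdot r$ takes its almost sure value for every $j\in S$. The restrictions $r|_B$, together with the numbers $u_j\cdot r-u_j(a_0)$, solve \eqref{eq:system} at $z_j(a)=u_j(a)-u_j(a_0)$. This solution is nonzero, since some $B$ is nonempty. As $u\notin Z$, the pattern is deficient. For its fixed solution $(U,x)$ at $z=y$, equation \eqref{eq:balance} yields
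\[
\lambda\cdot U=\sum_{(S,B)}\sum_{j\in S}\lambda_j\sigma_j(S,B)\,y_j|_B\cdot x_{S,B}=0,
\]
which contradicts $\lambda\notin H$.
\end{proof}

\section{Proofs of main results}\label{app:proofs}

We use two standard theorems. By the Poincar\'e--Miranda theorem \citep{Miranda}, a continuous map $F\colon[-\rho,\rho]^k\to\R^k$ has a zero if each $F_j$ is negative where $\xi_j=-\rho$ and positive where $\xi_j=\rho$. By the theorem of \citet{Glicksberg}, a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:equiv}
For an equilibrium payoff $s$ of a regular game, each of the following is equivalent to \eqref{G}:
\begin{enumerate}[label={\rm(\alph*)}]
\item $s=v(a_0)$, or some element of $E_s$ omits $a_0$;
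\item $E_s$ contains a singleton or two disjoint pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
If every element of $E_s$ contains $a_0$, the receiver gains in no plan. If one omits $a_0$, the receiver gains in every interior plan. By Lemma~\ref{lem:plans}, \eqref{G} is thus equivalent to (a). Clearly, (b) implies (a). If (b) fails, then $s\neq v(a_0)$, and $E_s$ is the edge set of a bipartite graph without two disjoint edges. All its edges then share an action. This action is optimal at each $\pi_e$ of a plan, hence at $\mu_0$, so it is $a_0$. Thus, (a) fails.
\end{proof}

\noindent{\bfseries\itshape Proof of necessity.}
Suppose \eqref{G} fails. Since $E_s$ contains no singleton, there is an interval $J=[s-2\delta,s+2\delta]$, with $\delta>0$, that contains the value of no action that is ever optimal. If $r$ is optimal at some belief and $v\cdot r\in J$, then $\supp r$ includes a pair from $E_s$, and hence $a_0$.

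Let $O$ be the set of outcomes in which the expectation of $v$ is within $\delta$ of $s$, and let $0<\eps<\delta/2$. In an equilibrium with outcome in $O$, we have $v\cdot r\in J$ almost surely. The set $\mathcal C$ of populations that admit an equilibrium with the latter property is closed by Lemma~\ref{lem:closed}. It remains to show that its interior is empty.

Suppose not. Then the interior contains a population
\[
\nu=\sum_{j=1}^n\lambda_j\,\gamma_j\otimes\delta_{w_j},\qquad\gamma_j\in\Delta\Theta,\quad\lambda_j>0,
\]
since these are dense. Let $\cB$ consist of the sets $B\subseteq A\setminus\{a_0\}$ for which $B\cup\{a_0\}$ is jointly optimal, and put $y_j(a)=\int(u_R(a,\theta)-u_R(a_0,\theta))\,d\gamma_j$. By Lemma~\ref{lem:ties}(ii), the beliefs $\gamma_j$ for which $y_j|_B$ lies in a given proper subspace of $\R^B$ are nowhere dense. Changing the beliefs slightly, one at a time, we obtain general position. Take $Z$ and $H$ from Lemma~\ref{lem:nogain}. After further small changes, $\lambda\notin H$, the tastes $w_j$ are distinct interior points of $W$, and $(v+\eps w_j)_j\notin Z$.

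An indifferent sender might condition on the state, which Lemma~\ref{lem:nogain} does not allow. To deal with this, replace each $\delta_{w_j}$ by the uniform distribution on a small ball around $w_j$. The new population is still in $\mathcal C$; take a corresponding equilibrium. Almost every linear function has a unique maximizer on a given compact subset of $\R^A$, because the support function of that set is differentiable almost everywhere. So the reply is almost surely a function of the taste, and it is independent of the state given $j$.\footnote{This is the mechanism behind the fragility results of \citet{DK} and \citet{Barton}.} Let the balls shrink. Lemma~\ref{lem:closed} gives an equilibrium of $\Gamma(\nu,\eps)$ of the form
\[
\sum_j\lambda_j\,\gamma_j\otimes\delta_{w_j}\otimes\sigma_j
\]
with $v\cdot r\in J$ almost surely. Its posteriors are $\mu_r=\sum_j\lambda_j\frac{d\sigma_j}{d\sigma}(r)\gamma_j$, and $a_0\in\supp r\subseteq A(\mu_r)$ almost surely. This gives condition (i) of Lemma~\ref{lem:nogain}, and the sender's optimality gives (ii). Hence, $r=\delta_{a_0}$ almost surely, contradicting $v(a_0)\notin J$.\medskip

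\noindent{\bfseries\itshape Proof of sufficiency.}
Suppose \eqref{G} holds. We may take $O$ to be closed. By Lemma~\ref{lem:plans}, there is an interior plan $(\pi_e)$ whose outcome lies in the interior of $O$. We allow tastes in a cube $[-C,C]^A$, with $C$ large enough for the construction; replacing $(w,\eps)$ by $(w/C,C\eps)$ then leads back to $W$.

Write $E=E_s$, let $P$ be the set of pairs in $E$, and put $c_e=u_R(h_e,\cdot)-u_R(l_e,\cdot)$ for $e\in P$. We use $E$ as the set of messages. By Lemma~\ref{lem:equiv}, there are two cases. In \emph{Case 1}, $E$ contains a singleton, and we call one such singleton $\alpha$. In \emph{Case 2}, $E=P$ contains disjoint pairs $\alpha$ and $\beta$. References to $\beta$ are to be ignored in Case~1.\smallskip

\noindent\emph{Step 1: States.}
There is one \emph{loyal group} for each $e\in E$ and one \emph{marginal group} for each $j\in P$. Marginal group $j$ will choose between $\alpha$ and $d(j)$, where $d(j)=j$ for $j\neq\alpha$ and, in Case~2, $d(\alpha)=\beta$. Let $\chi_{ej}$ be $1$ if $e=d(j)$, $-1$ if $e=\alpha$, and $0$ otherwise.

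We choose measures $0\leq\gamma_j\leq\mu_0$ for which the matrix
\[
G=\Bigl(\chi_{ej}\int c_e\,d\gamma_j\Bigr)_{e,j\in P}
\]
is nonsingular. For $j\notin\{\alpha,\beta\}$, make $\int c_j\,d\gamma_j\neq0$, which Lemma~\ref{lem:ties}(ii) and full support allow. In Case~1, $G$ is then diagonal and nonsingular. In Case~2, (R2) and full support allow us to make the two vectors $(\int c_\alpha\,d\gamma_j,\int c_\beta\,d\gamma_j)$, $j\in\{\alpha,\beta\}$, linearly independent. Then $G$ is block triangular with nonsingular diagonal blocks.

Since the plan is interior, we can scale down the $\gamma_j$ so that all measures $\pi_e^0=\pi_e-\frac12\sum_j|\chi_{ej}|\gamma_j$ are nonnegative. Loyal group $e$ has state measure $\pi^0_e$, and marginal group $j$ has state measure $\gamma_j$. These measures sum to $\mu_0$. Suppose loyal groups send their own messages, a fraction $q_j$ of $\gamma_j$ sends $d(j)$, and the rest of $\gamma_j$ sends $\alpha$. The state measure $\pi_e[q]$ of message $e$ then satisfies
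\begin{equation}\label{eq:G}
\pi_e[q]=\pi_e+\sum_j\chi_{ej}\bigl(q_j-\tfrac12\bigr)\gamma_j,\qquad
\Bigl(\int c_e\,d\pi_e[q]\Bigr)_{e\in P}=G\bigl(q-\tfrac12\one\bigr).
\end{equation}

\noindent\emph{Step 2: Tastes.}
We describe the replies by numbers $t_e$, $e\in P\setminus\{\alpha\}$, and a number $\tau$, which is fixed at $0$ in Case~1. In both cases, there are $|P|$ free parameters. Put $g_e=t_e-1$ for $e\in P\setminus\{\alpha\}$ and $g_e=0$ for all other $e\in E$. The reply to $e$ is
\begin{equation}\label{eq:reply}
r_e(s+\tau+\eps g_e),
\end{equation}
which is well defined and has support $e$ when $\eps$ and the parameters are small. A sender with taste $w$ gets $s+\tau+\eps U_e(w)$ from message $e$, where
\[
U_e(w)=g_e+w\cdot r_e(s+\tau+\eps g_e).
\]
So the sender maximizes $U_e(w)$. We use this rule to define choices also at $\eps=0$.

For a large $M$ and a small $\kappa>0$, define loyal tastes $w_e^0$ and marginal tastes $w_j$ by
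\begin{align*}
w^0_e&=M\one_e&&(e\in E),\\
w_j&=M\one_{\alpha\cup j}+\frac{\one_{j\setminus\alpha}}{\one_{j\setminus\alpha}\cdot r_j(s)}&&(j\in P\setminus\{\alpha\}),\\
w_\alpha&=w_\beta+\kappa(v-s)\one_\beta&&(\text{Case 2}),
\end{align*}
where the last product is taken action by action. We claim that, when $\eps$ and all parameters are zero, taste $w_e^0$ strictly prefers $e$, and taste $w_j$ is indifferent between $\alpha$ and $d(j)$ and strictly prefers both to all other messages.

No element of $E$ contains another, so $w_e^0$ strictly prefers $e$ for large $M$. For $w_j$ with $j\neq\alpha$, we have $U_\alpha=U_j=M$. Any message $f\not\subseteq\alpha\cup j$ gives less for large $M$. A third message $f\subseteq\alpha\cup j$ exists only if $\alpha$ and $j$ are disjoint pairs and $f$ takes one action from each. In that case, $U_f=-1+M+\one_j\cdot r_f(s)<M$. Finally, $((v-s)\one_\beta)\cdot r$ vanishes at $r_\alpha(s)$ and $r_\beta(s)$. So $w_\alpha$ has the same best messages as $w_\beta$ for small $\kappa$. This proves the claim.

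Next, let $\xi_j=U_{d(j)}(w_j)-U_\alpha(w_j)$, evaluated at $\eps=0$. Since $r_j(z)$ is affine in $z$, we have $\xi_j=t_j+b_j\tau$ for $j\neq\alpha$, with constants $b_j$. In Case~2, the disjointness of $\alpha$ and $\beta$ gives
\[
\xi_\beta=t_\beta\qquad\text{and}\qquad\xi_\alpha=t_\beta+\kappa\tau.
\]
In both cases, $\xi\in\R^P$ is thus an invertible linear function of the parameters. From now on, we use $\xi$ as the parameter.

Choose a cube $X=[-\rho,\rho]^P$ so small that, at $\eps=0$ and for all $\xi\in X$, the replies have the stated supports, the strict preferences in the claim persist, and $\sum_e\pi_e\otimes r_e(s+\tau)$ lies in the interior of $O$. Define $\nu^*$ by giving each group a taste that is independent of the state within the group and uniform on a small ball around its taste $w^0_e$ or $w_j$. Take the balls so small that the same strict preferences hold throughout them, and that all of marginal group $j$ chooses $d(j)$ if $\xi_j=\rho$ and $\alpha$ if $\xi_j=-\rho$. Under $\nu^*$ and at $\eps=0$, message $e$ then has state measure $\pi_e[q(\xi)]$, where
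\begin{equation}\label{eq:faces}
q_j(\xi)=1\ \text{ if }\xi_j=\rho,\qquad q_j(\xi)=0\ \text{ if }\xi_j=-\rho.
\end{equation}

\noindent\emph{Step 3: Equilibrium.}
Let $\pi_e(\nu,\eps,\xi)$ be the state measure of the types that choose $e$, with ties broken in a fixed order. The replies \eqref{eq:reply} are distinct, so ties occur only on finitely many hyperplanes of tastes. These are $\nu^*$-null, and off them the choice is locally constant in $(w,\eps,\xi)$. By the portmanteau theorem, $\pi_e(\cdot)$ is therefore continuous at each point $(\nu^*,0,\xi)$. Since $X$ is compact,
\begin{equation}\label{eq:uniform}
\pi_e(\nu,\eps,\xi)\to\pi_e[q(\xi)]\quad\text{uniformly on $X$ as }(\nu,\eps)\to(\nu^*,0).
\end{equation}
By \eqref{eq:G}, the map
\[
F(\xi)=G^{-1}\Bigl(\int c_e\,d\pi_e(\nu,\eps,\xi)\Bigr)_{e\in P}
\]
is then as close as we like to $q(\xi)-\frac12\one$, uniformly on $X$, for all $\nu$ in a small open neighborhood $\cN$ of $\nu^*$ and all $\eps$ below some $\bar\eps$.

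Suppose first that tastes have a density under $\nu\in\cN$. Then ties are $\nu$-null, and $F$ is continuous. By \eqref{eq:faces} and the Poincar\'e--Miranda theorem, $F(\xi)=0$ for some $\xi\in X$. (If $P$ is empty, there is nothing to solve.) At this $\xi$, the receiver is indifferent between $h_e$ and $l_e$ after each $e\in P$. Also, $q(\xi)$ is close to $\frac12\one$, so $\pi_e(\nu,\eps,\xi)$ is close to $\pi_e$. If $\cN$ and $\bar\eps$ are small enough, the actions outside $e$ are thus strictly inferior after message $e$, and the outcome lies in $O$. We have found an equilibrium in which almost every type has a strict preference.

Any other $\nu\in\cN$ is a limit of populations in $\cN$ whose tastes have a density. Since $O$ is closed, Lemma~\ref{lem:closed} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:receiver}}

Keep the construction above, and let $x_e(\xi)\in(0,1)$ be the weight on $h_e$ in \eqref{eq:reply}. The receiver answers singleton messages as before. After $e\in P$, the receiver takes $h_e$ with probability $y_e(\omega)$ and $l_e$ otherwise. The functions $y_e\colon[0,1]\to[0,1]$ form a compact, convex, metrizable set in the weak topology of $L^2$.

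Given $(\xi,y)$, let the sender in state $\theta$ choose as if the probability of $h_e$ were
\begin{equation}\label{eq:perceived}
x_e(\xi)+\int y_e(\omega)\bigl(L(\omega|\theta)-1\bigr)\,d\omega.
\end{equation}
Let $\hat\pi_e$ be the resulting state measure of message $e$, and put
\[
f_e(\omega)=\int\bigl(\tilde u_R(h_e,\theta,\omega)-\tilde u_R(l_e,\theta,\omega)\bigr)L(\omega|\theta)\,d\hat\pi_e(\theta).
\]
Ties are null given the state. By dominated convergence, $f_e\in L^2$ is thus norm continuous in $(\xi,y)$. Using \eqref{eq:perceived} changes each $U_e(w)$ by at most a constant times $\eta$. The argument for \eqref{eq:uniform} therefore shows that, for small $\cN$, $\bar\eps$, and $\eta$, the measure $\hat\pi_e$ is close to $\pi_e[q(\xi)]$ and the vector $(f_e(\omega))_e$ is close to $G(q(\xi)-\frac12\one)$, uniformly in $(\xi,y,\omega)$.

Let $D$ be a strict bound on all $|f_e|$, and introduce $\zeta\in[-D,D]^P$. By Glicksberg's theorem, there is a triple $(y,\zeta,\xi)$ such that, with $f$ evaluated at $(\xi,y)$,
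\begin{gather*}
y_e\in\argmax_{y'_e}\int y'_e(f_e-\zeta_e)\,d\omega,\qquad
\zeta_e\in\argmax_{|\zeta'_e|\leq D}\ \zeta'_e\Bigl(\int y_e\,d\omega-x_e(\xi)\Bigr),\\
\xi\in\argmax_{\xi'\in X}\ \bigl(-\xi'\cdot G^{-1}\zeta\bigr).
\end{gather*}
If $\int y_e>x_e(\xi)$, then $\zeta_e=D$ and $y_e=0$, which is absurd. The reverse inequality is excluded in the same way. Hence, $\int y_e=x_e(\xi)$, and \eqref{eq:perceived} is the true probability of $h_e$.

As $0<\int y_e<1$, the number $\zeta_e$ lies between the infimum and the supremum of $f_e$. So $G^{-1}\zeta$ is close to $q(\xi)-\frac12\one$. If its $j$th coordinate were positive, we would have $\xi_j=-\rho$ and $q_j(\xi)=0$, a contradiction. A negative coordinate is equally impossible. Thus, $\zeta=0$, and the receiver chooses optimally between $h_e$ and $l_e$. Finally, $q(\xi)$ is close to $\frac12\one$. As in Step~3, all other actions are strictly inferior, and the outcome lies in $O$.\qed

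\subsection{Proof of Theorem~\ref{thm:finite}}

(i) Apply Lemma~\ref{lem:nogain} for each choice of $a_0$, with one index $j$ for each state, $y_j(a)=u_R(a,\theta_j)-u_R(a_0,\theta_j)$, and $\cB$ the family of all subsets of $A\setminus\{a_0\}$. General position holds for almost every $u_R$. Almost every prior then avoids all the sets $H$ and has a unique optimal action $a_0$.

Consider an SGGK-robust equilibrium with posterior distribution $p$ and payoff $s$ in which the receiver does not gain. Then $a_0$ is optimal at every posterior. By Lemma~1 of SGGK, there are utilities $u_S\notin Z$ arbitrarily close to $v$ that admit an equilibrium with the same $p$ and with interim payoffs arbitrarily close to $s$. By Lemma~\ref{lem:nogain}, only $a_0$ is played in these equilibria. Hence, $s=v(a_0)$.\medskip

\noindent(ii) Let $s$ be a robust payoff of $\Gamma$. Fix an interior plan and the objects of Step~1. They depend on $s$ only through $E=E_s$, which takes finitely many values, so the bound on $n$ below can be taken independent of $s$. We first show that, for large $n$, the states of $\Gamma_n$ can be assigned to messages so that
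\begin{itemize}
\item the receiver's optimal actions after message $e$ are exactly those in $e$, and
\item each state sends a single message, except that, for each $j\in P$, one state may be split between $\alpha$ and $d(j)$.
\end{itemize}

Since $\mu_0$ is atomless, $\Theta$ has finite partitions into $\mu_0$-continuity sets of arbitrarily small diameter and mass. Grouping such sets gives a partition into continuity sets $\Theta_e^0$ ($e\in E$) and $\Theta_j$ ($j\in P$) on which $\mu_0$ restricts to measures as close as we like to $\pi^0_e$ and $\gamma_j$. In $\Gamma_n$, let the states in $\Theta^0_e$ send $e$. Let those in $\Theta_j$ send $d(j)$ with probability $q_j$ and $\alpha$ otherwise. For large $n$, the receiver's indifference conditions form an affine system in $q$ with coefficients close to those in \eqref{eq:G}. It has a solution near $\frac12\one$. At this solution, the actions outside $e$ are inferior after message $e$ by a margin that does not vanish with $n$.

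It remains to round. The largest atom $m_n$ of $\mu^n$ tends to zero, because $\mu^n\to\mu_0$ and $\mu_0$ is atomless. Consider any set of states that are split between the same two messages, with splitting probabilities now allowed to depend on the state. The probabilities that preserve the receiver's $|A|$ payoff integrals for these messages form a polytope. At a vertex, at most $|A|$ states are split. Keep all other states fixed, and preserve only $k$ given linear combinations of the integrals. At a vertex of this second polytope, at most $k$ states are split, and every payoff integral has changed by $O(m_n)$.

Apply this to each $\Theta_j$ with $j\notin\{\alpha,\beta\}$, preserving the integral of $c_j$. In Case~1, we are done. In Case~2, only the indifference after $\alpha$ is disturbed, by $O(m_n)$. Restore it, while keeping the indifference after $\beta$, by changing $q_\alpha$ and $q_\beta$ by $O(m_n)$. This is possible because the corresponding block of $G$ is nonsingular. Then round $\Theta_\alpha\cup\Theta_\beta$, preserving the integrals of $c_\alpha$ and $c_\beta$. This gives the desired assignment.

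With the replies $r_e(s)$, the assignment is an equilibrium of $\Gamma_n$ with payoff $s$ and distinct posteriors. Give each unsplit state the taste $w_e^0$ of its message, and give the split state associated with $j$ the taste $w_j$. Consider any $u_S(\cdot,\theta)=v+\eps\tilde w(\theta)$ with $\tilde w$ near this profile of tastes. Let $\tilde w_j$ be the taste of the split state associated with $j$, or $w_j$ if there is none. The equations
\[
U_{d(j)}(\tilde w_j)-U_\alpha(\tilde w_j)=0\qquad(j\in P)
\]
are affine in $\xi$. As $\eps\to0$ and $\tilde w$ approaches the profile, their coefficients converge to those of the system $\xi=0$. They thus have a solution near $0$, at which all strict preferences from Step~2 persist. So an open set of utilities $u_S$, arbitrarily close to $v$, admits equilibria with the same posteriors and with interim payoffs arbitrarily close to $s$. The equilibrium is SGGK-robust.

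For the converse, three facts hold for all large $n$. First, $a_0$ is the unique optimal action at the prior of $\Gamma_n$. Second, every set that is jointly optimal in $\Gamma_n$ is jointly optimal in $\Gamma$, by compactness of $\Delta\Theta$. Third, every equilibrium payoff of $\Gamma_n$ is one of $\Gamma$, because there are finitely many families $E_s$ and limits of plans are plans. Now let $\Gamma_n$ be generic, and let $s\neq v(a_0)$ be the payoff of an SGGK-robust equilibrium. The receiver gains in it, so the corresponding plan uses a set that omits $a_0$. This set belongs to the family $E_s$ of $\Gamma$. By Lemma~\ref{lem:equiv} and Theorem~\ref{thm:main}, $s$ is a robust payoff of $\Gamma$.\qed

\subsection{Proof of Proposition~\ref{prop:hard}}

Given positive integers $k_1,\dots,k_m$ with sum $T$, it is NP-hard to decide whether some of them sum to $T/4$. This follows from the partition problem \citep{GJ} by adding one number equal to the original total. Create states $(1,i)$ and $(2,i)$, each with probability $k_i/(2T)$. Let the utilities in state $(j,i)$ be those of state $\theta_j$ in Example~1, and consider the payoff $\frac12$.

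Every equilibrium with this payoff has two kinds of posteriors. They assign probability $\frac14$ or $\frac34$ to the event $j=2$, and each kind has total probability $\frac12$. For each $j$, the mass of the states $(j,i)$ is thus divided between the two kinds in the proportions $\frac14$ and $\frac34$.

If no subset sums to $T/4$, at least two states occur in posteriors of both kinds. In a nearby game with the same posteriors, each kind has a single reply, and both states must equate the two expressions in \eqref{eq:ratio}. This holds on no open set of utilities. By Lemma~1 of SGGK, the equilibrium is not SGGK-robust.

If some subset sums to $T/4$, there is an equilibrium with payoff $\frac12$ and two posteriors with disjoint supports. Give each state a small bonus for the action in $\{1,2\}$ that follows its own message with positive probability. All preferences of the sender become strict, so this equilibrium is SGGK-robust.\qed

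\subsection{Proof of Theorem~\ref{thm:unique}}

Write $a(\pi)$ for the optimal action at a nonzero measure $\pi$. By compactness and uniqueness, $a(\cdot)$ is continuous, and nearly optimal actions are close to the optimal one, uniformly over beliefs. Fix an equilibrium outcome $o$ with payoff $s$, an open neighborhood $O$, and $0<\eps<\delta/3$.

Partition the support of the action distribution of $o$ into finitely many Borel cells of small diameter. Let $\pi_i$ be the state measure of the $i$th cell of positive mass. Every action in this cell is nearly optimal at the normalization of $\pi_i$, so $a_i=a(\pi_i)$ is close to the cell. Merge cells with the same $a_i$. For a fine enough partition, we obtain distinct actions $a_i$ with
\[
\sum_i\pi_i\otimes\delta_{a_i}\in O\qquad\text{and}\qquad|v(a_i)-s|<\eps/8.
\]
Choose continuous functions $b_i\colon A\to[0,1]$, with disjoint supports inside $\{|v-s|<\eps/8\}$, such that $b_i=1$ near $a_i$. Fix $\kappa>0$ with $\kappa\|u_R\|<\frac18$. Let $\nu^*$ give state $\theta$ in group $\pi_i$ the taste
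\[
w=\tfrac34b_i-\kappa u_R(\cdot,\theta).
\]
The tastes of group $i$ lie in the open ball $W_i$ of radius $\frac18$ around $\frac34b_i$. These balls have disjoint closures.

For $\nu$ near $\nu^*$, consider the game with one message for each $i$ in which types with taste in $W_i$ must send $i$. The admissible ways to split $\nu$ among the messages form a compact convex set, on which the receiver's actions are continuous. By Glicksberg's theorem, this restricted game has an equilibrium. Since the unrestricted types have small mass, the state measure of message $i$ is close to $\pi_i$. So the outcome is in $O$, and the action after message $i$ lies in $\{b_i=1\}$. A type with taste in $W_i$ therefore gets more than $s+\eps/2$ from message $i$ and less than $s+\eps/4$ from any other. The restriction does not bind, and $o$ is robust.

Now take any equilibrium of $\Gamma(\nu^*,\eps)$. Its replies are pure. If its action lies in the support of some $b_i$ with positive probability, then $v$ is almost surely within $3\eps$ of $s$. Otherwise, the sender's utility from the actions used is $v(a)-\eps\kappa u_R(a,\theta)$. The sender could induce an action $a'$ drawn from the equilibrium action distribution independently of the type. This leaves the expectation of $v$ unchanged and is not profitable, so
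\[
\mathbb E\,u_R(a,\theta)\leq\mathbb E\,u_R(a',\theta)\leq\mathbb E\,u_R(a_0,\theta).
\]
The receiver does not gain. Hence, $a_0$ is almost surely optimal, and by uniqueness it is played. By Lemma~\ref{lem:closed}, for all $\nu$ close enough to $\nu^*$, the expectation of $v$ in every equilibrium is within $\delta$ of $s$ or of $v(a_0)$.\qed

\begin{thebibliography}{99}
\bibitem[Arieli et al.(2023)Arieli, Gradwohl, and Smorodinsky]{AGS}
Arieli, I., R. Gradwohl, and R. Smorodinsky (2023). Informationally robust cheap-talk. arXiv:2302.00281.
\bibitem[Barton(2024)]{Barton}
Barton, A. (2024). Robust communication between parties with nearly independent preferences. arXiv:2403.13983.
\bibitem[Chakraborty and Harbaugh(2010)]{CH}
Chakraborty, A. and R. Harbaugh (2010). Persuasion by cheap talk. \emph{American Economic Review} 100, 2361--2382.
\bibitem[Crawford and Sobel(1982)]{CS}
Crawford, V. P. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
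\bibitem[Diehl and Kuzmics(2021)]{DK}
Diehl, C. and C. Kuzmics (2021). The (non-)robustness of influential cheap talk equilibria when the sender's preferences are state independent. \emph{International Journal of Game Theory} 50, 911--925.
\bibitem[Garey and Johnson(1979)]{GJ}
Garey, M. R. and D. S. Johnson (1979). \emph{Computers and Intractability}. Freeman.
\bibitem[Glicksberg(1952)]{Glicksberg}
Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.
\bibitem[Harsanyi(1973)]{Harsanyi}
Harsanyi, J. C. (1973). Games with randomly disturbed payoffs: A new rationale for mixed-strategy equilibrium points. \emph{International Journal of Game Theory} 2, 1--23.
\bibitem[Lipnowski and Ravid(2020)]{LR}
Lipnowski, E. and D. Ravid (2020). Cheap talk with transparent motives. \emph{Econometrica} 88, 1631--1660.
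\bibitem[Miranda(1940)]{Miranda}
Miranda, C. (1940). Un'osservazione su un teorema di Brouwer. \emph{Bollettino dell'Unione Matematica Italiana} (2) 3, 5--7.
\bibitem[Park(1997)]{Park}
Park, I.-U. (1997). Generic finiteness of equilibrium outcome distributions for sender-receiver cheap-talk games. \emph{Journal of Economic Theory} 76, 431--448.
\bibitem[Steg et al.(2024)Steg, Garashli, Greinecker, and Kuzmics]{SGGK}
Steg, J.-H., E. Garashli, M. Greinecker, and C. Kuzmics (2024). Robust equilibria in cheap-talk games with fairly transparent motives. arXiv:2309.04193, version of March 15, 2024.
\end{thebibliography}

\end{document}
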